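\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Int}{{\mathbb Z}}
\newcommand{\Rat}{{\mathbb Q}}
\newcommand{\Com}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\thh}{\tilde{H}}
\newcommand{\chh}{{\mathcal H}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cb}{{\mathcal B}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\enp}{\hfill $\Box$ \par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sum Complexes and Uncertainty Numbers\\ in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a subset of a finite abelian group $K$. The sum complex $X_{A,k}$ consists of the subsets of $K$ of size less than $k$ and the $k$-subsets whose sum lies in $A$. For $K$ of prime order, Meshulam computed its homology over fields and deduced a formula for the uncertainty number of $A$. We remove the restriction on the order, treating the translates of $A$ together when $k$ is not coprime to $|K|$.

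For every cyclic group, the integral homology is given by an explicit $k\times|A|$ matrix of symmetric polynomials. We find the exact vanishing ranges of the mod $p$ homology for $K=\Int_{p^r}$, and characterize $\FF_p$-acyclicity for all abelian $p$-groups.

Meshulam's uncertainty formula holds in characteristic $p$ whenever the Sylow $p$-subgroup of $K$ is cyclic, but for every $p$ it fails for some $K$. It is restored by passing from $K$ to $K\times K$. This gives a homological characterization of uncertainty numbers for all finite groups, abelian or not, over all algebraically closed fields.
\end{abstract}

\section{Introduction}

Let $K$ be an abelian group of order $n$, let $A\subset K$ have $m\geq 1$ elements, and let $1\leq k<n$. The {\it sum complex} of Linial, Meshulam and Rosenthal \cite{LMR} is
$$X_{A,k}=\{\sigma\subset K:|\sigma|<k\}~\cup~\{\sigma\subset K:|\sigma|=k,~\sum_{x\in\sigma}x\in A\}.$$
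Its reduced homology is concentrated in dimensions $k-1$ and $k-2$. Translating the vertices by $c$ carries $X_{A,k}$ to $X_{A+kc,k}$. To cover all values of $k$ at once we put
$$\chh_i(A,k;\FF)=\bigoplus_{t\in K}\thh_i(X_{A+t,k};\FF).$$
If $\gcd(k,n)=1$, this is just the sum of $n$ copies of $\thh_i(X_{A,k};\FF)$.

The homology of $X_{A,k}$ was computed in \cite{LMR} when $K$ is cyclic, $m=k$ is coprime to $n$, and ${\rm char}\,\FF\nmid n$. Meshulam \cite{M} treated all $m$ and all fields when $n=p$ is prime. His main theorem states that in this case
\begin{equation}
\label{e:mesh}
\dim \thh_{k-1}(X_{A,k};\FF_p)=\max\Big\{0,\frac{m}{k}-1\Big\}\binom{n-1}{k-1}.
\end{equation}
Spectral gaps of sum complexes on general abelian groups were studied in \cite{BM}. Here we consider integral and modular homology for groups of arbitrary order.

First let $K=\Int_n=\{0,\ldots,n-1\}$. Let $L$ be the additive span of the alternants $\det(x_i^{b_j})_{i,j=1}^k$ in $\Int[x_1,\ldots,x_k]/(x_1^n-1,\ldots,x_k^n-1)$. It is a module over the symmetric polynomials, and total degree gives a grading $L=\bigoplus_{t\in\Int_n}L_t$. Define a $k\times m$ matrix $C_A=(c_{ia})$ of symmetric polynomials by
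$$T^a\equiv\sum_{i=0}^{k-1}c_{ia}T^i \pmod{(T-x_1)\cdots(T-x_k)},\qquad a\in A.$$

\begin{theorem}
\label{t:int}
Let $K=\Int_n$ and let $\FF$ be $\Int$ or a field. Then $\thh_{k-1}(X_{A,k};\FF)$ and $\thh_{k-2}(X_{A,k};\FF)$ are isomorphic to the kernel and the cokernel of
$$C_A:\bigoplus_{a\in A}L_{-a}\otimes\FF\longrightarrow\bigoplus_{i=0}^{k-1}L_{-i}\otimes\FF.$$
If $m=k$ is coprime to $n$, then
\begin{equation}
\label{e:order}
|\thh_{k-2}(X_{A,k};\Int)|^n=\prod_B\left|\frac{\det(\zeta^a)_{\zeta\in B,\,a\in A}}{\det(\zeta^i)_{\zeta\in B,\,0\leq i<k}}\right|,
\end{equation}
where $B$ ranges over the $k$-sets of complex $n$-th roots of unity, and a zero product means that the group is infinite.
\end{theorem}

\noindent
{\bf Example:} For $A=\{0,1,3\}\subset\Int_7$ the factors in (\ref{e:order}) are $|\sum_{\zeta\in B}\zeta|$. The $21$ progressions together contribute $1$, and each of the other $14$ triples contributes $\sqrt2$. Thus $|H_1(X_{A,3};\Int)|=2$, in agreement with \cite{LMR}.
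\medskip

It was conjectured in \cite{LMR} that most $k$-subsets of $\Int_n$ give complexes that are not $\Int$-acyclic. Theorem \ref{t:int} confirms this in every fixed dimension $k-1\geq2$.

\begin{corollary}
\label{c:most}
Fix $k\geq3$ and let $n>k$ be coprime to $k$. The proportion of $k$-subsets $A\subset\Int_n$ for which $X_{A,k}$ is $\Int$-acyclic is $O_k(1/n)$.
\end{corollary}

We turn to the modular case. To each $A\subset\Int_{p^r}$ we attach a set $N(A)$ of $|A|$ nonnegative integers. If $r=0$, let $N(\emptyset)=\emptyset$ and $N(\{0\})=\{0\}$. If $r\geq1$, let $A_c=\{b\in\Int_{p^{r-1}}:c+pb\in A\}$ for $0\leq c<p$, and put
$$I_\nu=\{c:\nu\in N(A_c)\},\qquad N(A)=\{p\nu+i:\nu\geq0,~0\leq i<|I_\nu|\}.$$
Let $\alpha(A)$ be the least nonnegative integer not in $N(A)$, and let $\beta(A)=\max N(A)$.

\begin{theorem}
\label{t:mod}
Let $\emptyset\neq A\subsetneq\Int_{p^r}$ and $1\leq k<p^r$. Then
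\begin{align*}
\chh_{k-1}(A,k;\FF_p)=0~&\Longleftrightarrow~k>\beta(A),\\
\chh_{k-2}(A,k;\FF_p)=0~&\Longleftrightarrow~k\leq\alpha(A).
\end{align*}
\end{theorem}

Call $A\subset\Int_{p^r}$ {\it equidistributed} if, for each $j\leq r$, the sizes of its intersections with the residue classes modulo $p^j$ differ by at most one.

\begin{theorem}
\label{t:acyc}
Let $K$ be an abelian group of order $n$ and let $2\leq k\leq n-2$.\\
(i) If $K=\Int_{p^r}$, then $\chh_*(A,k;\FF_p)=0$ iff $m=k$ and $A$ is equidistributed. Moreover, if $p\nmid k$ then (\ref{e:mesh}) holds for equidistributed sets of every size.\\
(ii) If the Sylow $p$-subgroup of $K$ is not cyclic, then $\chh_*(A,k;\FF_p)\neq0$ for all $A$.
\end{theorem}

\noindent
{\bf Remarks:}\\
1) For $r=1$ every set is equidistributed and $N(A)=\{0,\ldots,m-1\}$, so we recover Meshulam's theorem. For $A=\{0,1,4\}\subset\Int_8$ we have $N(A)=\{0,1,4\}$, and $X_{A,3}$ has nonzero mod $2$ homology in dimensions $1$ and $2$.\\
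2) Equidistribution is known to characterize the row sets of the complex Fourier matrix of $\Int_{p^r}$ all of whose maximal minors are nonzero \cite{ACM,OSW}. Together with (\ref{e:order}) and Theorem \ref{t:acyc}, this shows that for $p\nmid k$ a $\Rat$-acyclic sum complex on $\Int_{p^r}$ has no $p$-torsion.
\medskip

Now let $K$ be any group of order $n$ and let $\FF$ be a field. Write $\FF[A]$ for the span of $A$ in $\FF[K]$, and $T_f$ for left multiplication by $f$ on $\FF[K]$. The {\it uncertainty number} of $A$ is
$$u_\FF(A)=\min\{\rk T_f:0\neq f\in\FF[A]\}.$$
For $K=\Int_p$ and algebraically closed $\FF$, Meshulam \cite{M} proved that
\begin{equation}
\label{e:unc}
u_\FF(A)=n-\max\{k:\chh_{k-1}(A,k;\FF)\neq0\},
\end{equation}
where $\max\emptyset=0$. He asked for an extension to general finite groups. The next three theorems answer this question. We write $A^c=K\setminus A$.

\begin{theorem}
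\label{t:sylow}
Let $K$ be abelian and let $\FF$ be algebraically closed. If ${\rm char}\,\FF=p>0$, assume that the Sylow $p$-subgroup of $K$ is cyclic. Then for $1\leq k<n$:\\
(i) $\chh_{k-1}(A,k;\FF)\neq0$ iff $k\leq n-u_\FF(A)$. In particular (\ref{e:unc}) holds.\\
(ii) If $A\neq K$, then $\chh_{k-2}(A,k;\FF)\neq0$ iff $k\geq u_\FF(A^c)$.\\
If $K$ is cyclic and the inequality in (i) or (ii) is strict, then the corresponding homology group of $X_{A,k}$ itself is nonzero.
\end{theorem}

For general abelian groups, (\ref{e:unc}) is false by an exponential margin.

\begin{theorem}
\label{t:false}
Let $e\geq2$, let $q>e$ be a power of the prime $p$, and let $r=e(e+3)/2$. Let $A\subset K=\Int_q^r$ consist of the vectors with at least $e$ nonzero coordinates. Over any field of characteristic $p$, the left side of (\ref{e:unc}) equals $2^e$ and the right side is at most $e+1$.
\end{theorem}

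Nevertheless, sum complexes always determine $u_\FF(A)$: it suffices to enlarge the ambient group. To include nonabelian groups we use the following cell complex. Let $A$ be a subset of a finite group $G$ and let $k\geq2$. Start with the $(k-3)$-skeleton of the simplex on $G$. For each $y\in G$ and each $(k-1)$-subset $\tau\subset G$, attach a $(k-2)$-simplex $[y,\tau]$ along $\partial\tau$. For each $a\in A$ and each $k$-subset $\sigma\subset G$, attach a $(k-1)$-simplex $[a,\sigma]$ with facets $[ax,\sigma\setminus\{x\}]$, $x\in\sigma$. Call the result $Y_{A,k}$. If $G$ is abelian, it consists of the complexes $X_{t-A,k}$, $t\in G$, glued along their common $(k-3)$-skeleton.

\begin{theorem}
\label{t:all}
Let $A$ be a nonempty subset of an arbitrary group $K$ of order $n$, and let $\FF$ be algebraically closed. Let $A'$ be the copy of $A$ in the first factor of $K\times K$. Then
$$u_\FF(A)=n-\max\{1\leq j<n:H_{jn-1}(Y_{A',jn};\FF)\neq0\}.$$
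If $K$ is abelian, then ordinary sum complexes on $K\times K$ suffice:
$$u_\FF(A)=n-\max\{1\leq j<n:\thh_{jn-2}(X_{A',jn-1};\FF)\neq0\}.$$
\end{theorem}

In Section \ref{s:cycles} we express the top homology as the kernel of a Koszul map. Section \ref{s:cyclic} factors this map when the group algebra has one generator, and proves Theorem \ref{t:int}, Corollary \ref{c:most} and Theorem \ref{t:sylow}. Theorems \ref{t:mod} and \ref{t:acyc} are proved in Section \ref{s:mod}. In Section \ref{s:unc} we derive Theorem \ref{t:all} from a vanishing theorem for linear spaces of matrices, and construct the cycles needed for Theorem \ref{t:false}. Section \ref{s:rem} discusses what remains open.

\section{A Koszul Description of Cycles}
\label{s:cycles}

Let $\FF$ be $\Int$ or a field, let $R=\FF[K]$ and let $V=\FF[A]$. Define
$$\delta_k:V\otimes\Lambda^kR\rightarrow R\otimes\Lambda^{k-1}R$$
by
\begin{equation}
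\label{e:delta}
\delta_k(f\otimes u_1\wedge\cdots\wedge u_k)=\sum_{i=1}^k(-1)^{i-1}fu_i\otimes u_1\wedge\cdots\wedge\widehat{u_i}\wedge\cdots\wedge u_k.
\end{equation}
For any finite group and $k\geq2$, this is the top cellular boundary map of $Y_{A,k}$. Hence $H_{k-1}(Y_{A,k};\FF)=\ker\delta_k$.

For the rest of this section $K$ is abelian. We write $x^a$ for the basis element of $R$ indexed by $a$, and give it degree $a\in K$. Then $\delta_k$ preserves total degree. The following is a version of the description of cycles in \cite{M}.

\begin{claim}
\label{c:cycles}
The degree $t$ part of $\delta_k$ is the boundary map $C_{k-1}\rightarrow C_{k-2}$ of the augmented chain complex of $X_{t-A,k}\cong X_{A-t,k}$. In particular,
$$\ker\delta_k\cong\chh_{k-1}(A,k;\FF).$$
\end{claim}
\noindent
{\bf Proof:} For an oriented simplex $\sigma$, let $[\sigma]$ be the wedge product of its vertices and let $\Sigma\sigma$ be their sum. In degree $t$, the source has basis $x^{t-\Sigma\sigma}\otimes[\sigma]$, where $|\sigma|=k$ and $\Sigma\sigma\in t-A$. The target has basis $x^{t-\Sigma\tau}\otimes[\tau]$, where $|\tau|=k-1$. In these bases (\ref{e:delta}) is the simplicial boundary. Negating the vertices gives $X_{t-A,k}\cong X_{A-t,k}$.
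\enp

We record three facts over a field $\FF$. Since $f\otimes\Lambda^k(\ker T_f)\subset\ker\delta_k$,
\begin{equation}
\label{e:easy}
1\leq k\leq n-u_\FF(A)~\Longrightarrow~\chh_{k-1}(A,k;\FF)\neq0.
\end{equation}
The reduced $(k-2)$-cycles of each translate form a space of dimension $\binom{n-1}{k-1}$, so
\begin{equation}
\label{e:euler}
\dim\chh_{k-1}(A,k;\FF)-\dim\chh_{k-2}(A,k;\FF)=(m-k)\binom nk.
\end{equation}
Finally, let $s$ be the sum of all elements of $K$. The Alexander dual $\{\sigma:K\setminus\sigma\notin X_{A,k}\}$ equals $X_{s-A^c,n-k}$. By Alexander duality (see e.g. \cite{BT}),
\begin{equation}
\label{e:dual}
\dim\thh_{k-2}(X_{A,k};\FF)=\dim\thh_{n-k-1}(X_{A^c-s,n-k};\FF).
\end{equation}

\section{The Cyclic Case}
\label{s:cyclic}

\subsection{Factoring the Boundary Map}

Let $\FF$ be $\Int$ or a field and let $R=\FF[x]/(g)$, where $g$ is any monic polynomial of degree $n>k$. Let $V\subset R$ have a basis represented by polynomials $f_1,\ldots,f_m$, and define $\delta_k$ by (\ref{e:delta}). Antisymmetrization embeds both $\Lambda^kR$ and $R\otimes\Lambda^{k-1}R$ in
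$$R^{\otimes k}=\FF[x_1,\ldots,x_k]/(g(x_1),\ldots,g(x_k)).$$
The image $L$ of $\Lambda^kR$ is spanned by the alternants with exponents less than $n$. It is a module over the ring $S$ of symmetric polynomials. This module structure is well known from Schubert calculus, see e.g. \cite{LT}. Expanding an alternant along its first row gives
$$\delta_k(f\otimes w)=f(x_1)\,w\qquad(w\in L).$$

Let $P(T)=\prod_{j}(T-x_j)\in S[T]$. For $f\in\FF[T]$, let $\sum_{i=0}^{k-1}c_i(f)T^i$ be the remainder of $f$ modulo $P$. Then $f(x_1)=\sum_ic_i(f)x_1^i$. Therefore $\delta_k=\iota\circ C$, where
$$C=(c_i(f_j)):L^m\rightarrow L^k,\qquad\iota(w_0,\ldots,w_{k-1})=\sum_{i=0}^{k-1}x_1^iw_i.$$
The next result replaces Meshulam's proposition on skew-symmetric annihilators of the Vandermonde determinant, whose proof needs $k!$ to be invertible.

\begin{proposition}
\label{p:inj}
The map $\iota$ is injective. Consequently $\ker\delta_k=\ker C$.
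\end{proposition}
\noindent
{\bf Proof:} Let $D=\prod_{i<j}(x_j-x_i)$. Each $w_i\in L$ is represented by a polynomial $Ds_i$, where $s_i\in S$ has degree at most $n-k$ in each variable. Put $W(T)=\sum_{i=0}^{k-1}s_iT^i$ and suppose that $D\,W(x_1)=0$ in $R^{\otimes k}$.

The polynomial $D\,W(x_1)$ has degree less than $n$ in each of $x_2,\ldots,x_k$, so it already vanishes in $(\FF[x_1]/(g))[x_2,\ldots,x_k]$. In this ring $D$ is not a zero divisor, because each of its factors is monic in one of $x_2,\ldots,x_k$. Hence $g(x_1)$ divides $W(x_1)$. But the degree of $W(x_1)$ in $x_1$ is at most $(n-k)+(k-1)<n$, so $W(x_1)$ is the zero polynomial. By symmetry $W(x_j)=0$ for all $j$. As $\deg W<k$, it follows that $W=0$.
\enp

\subsection{Integral Homology}

\noindent
{\bf Proof of Theorem \ref{t:int}:} Take $g=x^n-1$ and the basis $\{x^a:a\in A\}$, so that $C=C_A$. The map $\iota$ is the map $\delta_k$ of the interval $\{0,\ldots,k-1\}$. By Claim \ref{c:cycles} its image lies in the sum $Z$ of $n$ copies of the reduced $(k-2)$-cycles of the simplex.

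Over $\Int$, the group $Z$ is a direct summand of $R\otimes\Lambda^{k-1}R$ of rank
$$n\binom{n-1}{k-1}=k\binom nk=\rk L^k.$$
By Proposition \ref{p:inj}, the map $\iota:L^k\rightarrow Z$ is injective modulo every prime. It is therefore an isomorphism over $\Int$, and hence over every field. Thus $C_A$ is identified with $\delta_k$, viewed as a map into the cycles. Taking the degree zero part gives the first assertion.

Now let $m=k$ be coprime to $n$. The cokernel of $C_A:L^k\rightarrow L^k$ is the sum of $n$ copies of $\thh_{k-2}(X_{A,k};\Int)$. The space $L\otimes\Com$ consists of the skew-symmetric functions on $k$-tuples of $n$-th roots of unity. It has a basis indexed by the sets $B$, on which $s\in S$ acts by the scalar $s(B)$. The determinant of $C_A$ as an endomorphism of the free abelian group $L^k$ is therefore $\prod_B\det C_A(B)$. The matrix identity $(\zeta^a)=(\zeta^i)\,C_A(B)$ now gives (\ref{e:order}).
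\enp

For Corollary \ref{c:most} we use Mann's theorem \cite{Mann}. If a linear relation with nonzero rational coefficients among at most $\ell$ roots of unity has no vanishing proper subsum, then the ratio of any two of these roots has order dividing the product of the primes up to $\ell$.
\medskip

\noindent
{\bf Proof of Corollary \ref{c:most}:} Suppose $X_{A,k}$ is $\Int$-acyclic, where $A=\{a_1,\ldots,a_k\}$. The algebraic integers $\det C_A(B)$ have product $\pm1$, so they are units. Let $\omega=e^{2\pi i/n}$, $B=\{1,\omega,\ldots,\omega^{k-1}\}$ and $B'=\{1,\omega,\ldots,\omega^{k-2},\omega^k\}$. Raising the top exponent of a Vandermonde determinant by one multiplies it by the sum of its variables. Hence
$$\frac{\det C_A(B')}{\det C_A(B)}=\frac{\omega^{a_1}+\cdots+\omega^{a_k}}{1+\omega+\cdots+\omega^{k-1}}.$$
The denominator on the right is a unit since $\gcd(k,n)=1$. So $\varepsilon=\sum_i\omega^{a_i}$ is a unit. All conjugates of $\varepsilon/\bar\varepsilon$ have modulus one, so it is a root of unity $\pm\omega^c$. Thus
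$$\sum_i\omega^{a_i}\mp\sum_i\omega^{c-a_i}=0.$$

Split this relation into minimal vanishing subsums, and let $M$ be the product of the primes up to $2k$. If some subsum contains two terms from the same half, then $M(a_i-a_j)=0$ in $\Int_n$ for some $i\neq j$. Otherwise the subsums are pairs, and there is a permutation $\pi$ with $M(a_i+a_{\pi(i)}-c)=0$ for all $i$. As $k\geq3$, we can choose $j\notin\{1,\pi(1)\}$, and then
$$M(a_j+a_{\pi(j)}-a_1-a_{\pi(1)})=0.$$
In either case $(a_1,\ldots,a_k)$ satisfies one of $O_k(1)$ linear equations, each of which has at most $2Mn^{k-1}$ solutions.
\enp

\subsection{Groups with a Cyclic Sylow Subgroup}

\noindent
{\bf Proof of Theorem \ref{t:sylow}:} Let $q$ be the order of the Sylow $p$-subgroup, with $q=1$ in characteristic zero. Then $R=\FF[K]$ is a product of $n/q$ copies of $\FF[y]/(y^q)$. Hence $R\cong\FF[x]/(g)$, where $g=\prod_{j=1}^{n/q}(x-\lambda_j)^q$ and the $\lambda_j\in\FF$ are distinct. The map $\delta_k$ depends only on the algebra $R$ and its subspace $V=\FF[A]$, so Proposition \ref{p:inj} applies.

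One direction of (i) is (\ref{e:easy}). For the other, suppose that $\ker C\neq0$. This is a finite dimensional module over the commutative algebra $S$, so it contains a common eigenvector $(w_1,\ldots,w_m)\neq0$. Let $\phi:S\rightarrow\FF$ be the corresponding homomorphism. Applying $\phi$ to the coefficients of $P$ gives a monic $P_\phi\in\FF[T]$ of degree $k$, and the remainder of any $f$ modulo $P_\phi$ is $\sum_i\phi(c_i(f))T^i$.

Choose $\ell$ with $w_\ell\neq0$. We have
$$0=g(x_1)w_\ell=\sum_ix_1^i\,\phi(c_i(g))\,w_\ell,$$
so Proposition \ref{p:inj} gives $\phi(c_i(g))=0$ for all $i$. Thus $P_\phi$ divides $g$. Next choose a linear functional $\theta$ on $L$ with $\theta(w_\ell)\neq0$. The polynomial $f=\sum_j\theta(w_j)f_j$ represents a nonzero element of $V$. Applying $\theta$ to the equations $\sum_j\phi(c_i(f_j))w_j=0$ shows that $P_\phi$ divides $f$. Therefore
$$\rk T_f=n-\deg\gcd(f,g)\leq n-k.$$
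This proves (i), and (ii) follows from (\ref{e:dual}).

Finally let $K=\Int_n$, write $R=\FF[x]/(x^n-1)$, and suppose that $0\neq f\in\FF[A]$ has $z=\dim\ker T_f>k$. The ideal $J=\ker T_f$ is generated by a divisor of $x^n-1$ of degree $n-z$. So no nonzero element of $J$ vanishes in $z$ cyclically consecutive coordinates, and any $z$ such coordinates are linearly independent on $J$. The $k$-subsets of the intervals $\{c,\ldots,c+k\}$ realize every sum in $\Int_n$. Fix $a$ in the support of $f$ and choose such a subset $\sigma$ with sum $-a$. Some $w\in\Lambda^kJ$ has a nonzero coefficient at $[\sigma]$. The degree zero part of $f\otimes w$ is then a nonzero cycle of $X_{-A,k}\cong X_{A,k}$. The corresponding statement for (ii) again follows from (\ref{e:dual}).
\enp

\section{The Modular Case}
\label{s:mod}

Betti numbers do not change under field extensions, so in this section we take $\FF=\overline{\FF_p}$.

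\subsection{Orders of Vanishing}

Let $n=p^r$ and $R=\FF[\Int_n]=\FF[x]/(x-1)^n$. The {\it order} of $0\neq f\in R$ is the largest $i$ such that $f\in(x-1)^iR$. It equals $n-\rk T_f$. The case $r=1$ of the next result is essentially the lemma of Frenkel \cite{Fr} used in \cite{M}. The recursion is a form of the one for lexicographic standard monomials of a finite point set \cite{CM}.

\begin{proposition}
\label{p:ord}
The set of orders of the nonzero elements of $\FF[A]$ is $N(A)$. Moreover, $N(A)=\{0,\ldots,m-1\}$ iff $A$ is equidistributed.
\end{proposition}
\noindent
{\bf Proof:} We use induction on $r$, the case $r=0$ being trivial. Fix $\nu$, and for $c\in I_\nu$ choose $f_c\in\FF[A_c]$ with $f_c\equiv(x-1)^\nu$ modulo $(x-1)^{\nu+1}$. For scalars $\lambda_c$, the element $\sum_{c\in I_\nu}\lambda_cx^cf_c(x^p)$ lies in $\FF[A]$. Modulo $(x-1)^{p\nu+p}$ it equals
$$\sum_{i=0}^{p-1}\Big(\sum_{c\in I_\nu}\lambda_c\binom ci\Big)(x-1)^{p\nu+i}.$$
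For $i<p$ the function $c\mapsto\binom ci$ is a polynomial of degree $i$ over $\FF_p$. Hence the square matrix $\big(\binom ci\big)$, with $c\in I_\nu$ and $0\leq i<|I_\nu|$, is invertible. So every element of $N(A)$ occurs as an order. Elements of distinct orders are linearly independent and $|N(A)|=m$, so there are no other orders.

The set $N(A)$ is an initial segment iff the sequence $|I_0|,|I_1|,\ldots$ has the form $p,\ldots,p,s,0,0,\ldots$. This holds iff each $N(A_c)$ is an initial segment and the sizes $|A_c|$ differ by at most one. By induction, the first condition says that each $A_c$ is equidistributed. Both conditions clearly hold if $A$ is equidistributed. Conversely, suppose they hold, with all $|A_c|\in\{b,b+1\}$. For $j\geq1$, each class modulo $p^j$ then contains between $\lfloor b/p^{j-1}\rfloor$ and $\lceil(b+1)/p^{j-1}\rceil=\lfloor b/p^{j-1}\rfloor+1$ elements of $A$.
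\enp

\noindent
{\bf Proof of Theorem \ref{t:mod}:} Proposition \ref{p:ord} gives $u_\FF(A)=n-\beta(A)$. With respect to the standard bilinear form on $R$ we have $\FF[A^c]=\FF[A]^\perp$. The orthogonal complement of $(x-1)^iR$ is a translation invariant subspace of dimension $i$, so it is the ideal $(x-1)^{n-i}R$. Therefore
\begin{align*}
u_\FF(A^c)>i~&\Longleftrightarrow~\FF[A^c]\cap(x-1)^{n-i}R=0\\
&\Longleftrightarrow~\FF[A]+(x-1)^iR=R\\
&\Longleftrightarrow~\{0,\ldots,i-1\}\subset N(A).
\end{align*}
Thus $u_\FF(A^c)=\alpha(A)+1$. Both assertions now follow from Theorem \ref{t:sylow}.
\enp

\subsection{Acyclic Sum Complexes}

For noncyclic groups we need the following observation.

\begin{claim}
\label{c:ideal}
Let $R_0=\FF[y_1,\ldots,y_r]/(y_1^{q_1},\ldots,y_r^{q_r})$, where $r\geq2$ and all $q_i\geq2$. For $3\leq s<\dim R_0$ there is a monomial ideal of dimension $s$ with at least two minimal generators.
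\end{claim}
\noindent
{\bf Proof:} Let $d=\sum_i(q_i-1)$. There is one monomial in each of the degrees $0$ and $d$, and there are at least two in each intermediate degree. Form an ideal of dimension $s$ from all monomials of degree greater than some $e$ and a nonempty set $E$ of monomials of degree $e$. If $|E|\geq2$ we are done. If $|E|=1$, then $1\leq e\leq d-2$. Two distinct monomials of degree $e+1$ have at most one common divisor of degree $e$. We can therefore choose the element of $E$ so that it fails to divide some monomial of degree $e+1$. That monomial is a second minimal generator.
\enp

\noindent
{\bf Proof of Theorem \ref{t:acyc}:} By (\ref{e:euler}), the vanishing of $\chh_*(A,k;\FF)$ forces $m=k$.

(i) By Theorem \ref{t:mod} this vanishing is equivalent to $\beta(A)<k\leq\alpha(A)$, that is, to $N(A)=\{0,\ldots,k-1\}$. Proposition \ref{p:ord} gives the first assertion. If $A\neq K$ is any equidistributed set, then $\chh_{k-1}=0$ for $k\geq m$ and $\chh_{k-2}=0$ for $k\leq m$. The latter is also clear for $A=K$. For $p\nmid k$, dividing (\ref{e:euler}) by $n$ now gives (\ref{e:mesh}).

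(ii) Let $m=k$ and let $q$ be the order of the Sylow $p$-subgroup. The algebra $R=\FF[K]$ is a product of $n/q$ copies of an algebra $R_0$ as in Claim \ref{c:ideal}. Write $n-k+1=s+s'$ with $3\leq s<q$ and $0\leq s'\leq n-q$. Let $J$ be the sum of the ideal of Claim \ref{c:ideal} in the first factor and an ideal of dimension $s'$ in the remaining factors. Deleting two minimal generators from the monomial basis in the first factor gives an ideal $J'\subset J$ of dimension $n-k-1$. The algebra $R$ acts on $J/J'$ by scalars.

Since $\dim\FF[A]+\dim J>n$, there is a nonzero $f\in\FF[A]\cap J$. Then $J'+\FF f$ is an ideal containing $f$, and so $\rk T_f\leq n-k$. By (\ref{e:easy}), $\chh_{k-1}(A,k;\FF)\neq0$.
\enp

\section{Uncertainty Numbers in General Groups}
\label{s:unc}

\subsection{A Vanishing Theorem}

Let $\FF$ be algebraically closed, let $U$ be a finite dimensional $\FF$-space, and let $V\subset{\rm End}(U)$ be a subspace of dimension $m\geq1$. Formula (\ref{e:delta}) defines $\delta_k:V\otimes\Lambda^kU\rightarrow U\otimes\Lambda^{k-1}U$. Put
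$$z=\max\{\dim\ker f:0\neq f\in V\}.$$

\begin{proposition}
\label{p:van}
$\ker\delta_k\neq0$ for $1\leq k\leq z$, and $\ker\delta_k=0$ for $k\geq z+m$.
\end{proposition}

The statement is close in spirit to Green's linear syzygy theorem \cite{G}. The method, taking the cohomology of an exact Koszul complex of vector bundles, is standard in the study of syzygies, see e.g. \cite{AFPRW}. We need only the following facts about $\PP^{m-1}$ for $m\geq2$, which hold in every characteristic \cite[Theorem III.5.1]{H}. The sheaves $\co(j)$ with $-m<j<0$ have no cohomology, and multiplication is a perfect pairing
\begin{equation}
\label{e:serre}
H^0(\co(1))\times H^{m-1}(\co(-m-1))\rightarrow H^{m-1}(\co(-m))\cong\FF.
\end{equation}

\noindent
{\bf Proof of Proposition \ref{p:van}:} The first assertion holds because $f\otimes\Lambda^k(\ker f)\subset\ker\delta_k$. Suppose that $k\geq z+m$. For $0\leq i\leq m$ let $E^i=\Sym^iU\otimes\Lambda^{k-i}U$. For $f\in V$ define $d_f:E^i\rightarrow E^{i+1}$ by
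$$d_f(s\otimes u_1\wedge\cdots\wedge u_{k-i})=\sum_j(-1)^{j-1}s\cdot f(u_j)\otimes u_1\wedge\cdots\wedge\widehat{u_j}\wedge\cdots\wedge u_{k-i}.$$
These maps form part of the Koszul complex $\Sym U\otimes\Lambda U$ of $f$. Write $U=U'\oplus\ker f$. That complex is the tensor product of $\Lambda(\ker f)$, with zero differential, and the Koszul complex of a basis of $f(U')$. Independent linear forms are a regular sequence, so the homology is $\Sym({\rm coker}\,f)\otimes\Lambda(\ker f)$. For $f\neq0$ it vanishes in exterior degrees greater than $z$. Since $k-i>z$ for $i<m$, the sequence
\begin{equation}
\label{e:fibre}
0\rightarrow E^0\xrightarrow{d_f}E^1\xrightarrow{d_f}\cdots\xrightarrow{d_f}E^m
\end{equation}
is exact for every $0\neq f\in V$. As $\delta_k(f\otimes w)=d_fw$, this settles the case $m=1$.

Let $m\geq2$ and let $\PP^{m-1}$ be the space of lines in $V$, so that $H^0(\co(1))=V^*$. Put $\ce^i=E^i\otimes\co(i-m-1)$. Since $d_f$ is linear in $f$, it defines a complex of vector bundles
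$$0\rightarrow\ce^0\rightarrow\ce^1\rightarrow\cdots\rightarrow\ce^m.$$
By (\ref{e:fibre}) this complex is exact on the fibre at every closed point, and hence exact as a sequence of sheaves. Let $\cb^i\subset\ce^i$ be the image of $\ce^{i-1}$. Then $\cb^1\cong\ce^0$, and there are exact sequences
$$0\rightarrow\cb^i\rightarrow\ce^i\rightarrow\cb^{i+1}\rightarrow0\qquad(1\leq i<m).$$
The bundles $\ce^2,\ldots,\ce^m$ have no cohomology. Therefore
$$H^{m-2}(\cb^2)\cong H^{m-3}(\cb^3)\cong\cdots\cong H^0(\cb^m)\subset H^0(\ce^m)=0.$$
It follows that $H^{m-1}(\ce^0)\rightarrow H^{m-1}(\ce^1)$ is injective. By (\ref{e:serre}) these spaces are $V\otimes E^0$ and $E^1$. Let $f_j$ and $\xi_j$ be dual bases of $V$ and $V^*$. The bundle map is $\sum_j\xi_jd_{f_j}$, so the induced map sends $f\otimes w$ to $\sum_j\xi_j(f)d_{f_j}w=d_fw$. It is thus $\delta_k$.
\enp

Proposition \ref{p:van} shows that the error in (\ref{e:unc}) is less than $m$, whatever the ambient group. Enlarging the group multiplies $z$ by the index and leaves $m$ unchanged.
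\medskip

\noindent
{\bf Proof of Theorem \ref{t:all}:} Let $h=n-u_\FF(A)$, so that $0\leq h<n$. Let $V=\FF[A']$ act on $U=\FF[K\times K]$ by left multiplication. Since $U$ is a free $\FF[K]$-module of rank $n$, we have $z=hn$.

If $1\leq j\leq h$ then $jn\leq z$, and if $j>h$ then $jn\geq z+n\geq z+m$. By Proposition \ref{p:van}, the group $H_{jn-1}(Y_{A',jn};\FF)=\ker\delta_{jn}$ is nonzero iff $j\leq h$.

Now let $K$ be abelian and let $k=jn-1$, where $1\leq j<n$. As $k$ is coprime to $n^2$, Claim \ref{c:cycles} shows that $\ker\delta_k$ is the sum of $n^2$ copies of $\thh_{k-1}(X_{A',k};\FF)$. If $j\leq h$ then $1\leq k\leq z$, and this group is nonzero. If $j>h$ then $u_\FF(A)\geq2$. The sum of all basis elements of $\FF[K]$ has rank one, so $A\neq K$. Hence $k\geq z+n-1\geq z+m$, and the group is zero.
\enp

\subsection{A Counterexample}

\noindent
{\bf Proof of Theorem \ref{t:false}:} Both sides of (\ref{e:unc}) are invariant under translation of $A$. We may therefore take $A$ to be the set of $b\in Q=\{0,\ldots,q-1\}^r$ having at least $e$ coordinates different from $q-1$. Let $x_1,\ldots,x_r$ be the standard generators of $R=\FF[K]$ and let $y_i=x_i-1$. Then $R=\FF[y_1,\ldots,y_r]/(y_1^q,\ldots,y_r^q)$. Since $A$ is closed under decreasing coordinates, $V=\FF[A]$ is spanned by $\{y^b:b\in A\}$.

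For $\gamma\in Q$ put $v_\gamma=\prod_iy_i^{q-1-\gamma_i}$. Then $V$ is spanned by the $v_\gamma$ such that $\gamma$ has at least $e$ nonzero coordinates, and
$$y^bv_\gamma=\begin{cases}v_{\gamma-b}&\text{if $b\leq\gamma$ coordinatewise,}\\0&\text{otherwise.}\end{cases}$$
Let $0\neq f\in V$ and let $\gamma$ be the lexicographically largest index occurring in $f$. The elements $y^bf$ with $b\leq\gamma$ have distinct largest indices $\gamma-b$. Hence $\rk T_f\geq\prod_i(\gamma_i+1)\geq2^e$. Equality holds for $f=v_\gamma$ when $\gamma$ is a $0/1$ vector of weight $e$. Thus $u_\FF(A)=2^e$.

It remains to show that $\ker\delta_k\neq0$ for $k=n-e-1$. Extend $\delta_k$ to $R\otimes\Lambda^kR$ by (\ref{e:delta}), and extend scalars to the polynomial ring $\FF[\xi_1,\ldots,\xi_r]$. Write $|\gamma|=\sum_i\gamma_i$. For $0\leq i\leq e$ define an element $f_i$ and a linear functional $\lambda_i$ by
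$$f_i=\sum_{|\gamma|=i}\xi^\gamma v_\gamma,\qquad\lambda_i(y^b)=\begin{cases}\xi^b&\text{if $|b|=i$,}\\0&\text{otherwise.}\end{cases}$$
As $e<q$, we have $y^bf_e=\xi^bf_{e-|b|}$ for $|b|\leq e$, and $y^bf_e=0$ otherwise. So $f_eu=\sum_i\lambda_i(u)f_{e-i}$ for all $u\in R$. Let $\partial_i$ denote contraction with $\lambda_i$ on the exterior algebra of $R$. Then
$$\delta_k(f_e\otimes w)=\sum_{i=0}^ef_{e-i}\otimes\partial_iw.$$
Take $w=\partial_0\partial_1\cdots\partial_e\Omega$, where $\Omega$ is the wedge product of all $n$ monomials $y^b$. Contractions anticommute and square to zero, so $\delta_k(f_e\otimes w)=0$.

Since $\delta_k$ is defined over $\FF$, it also kills the coefficient $\eta$ of $\xi_1\xi_2\cdots\xi_r$ in $f_e\otimes w$. This coefficient is a sum over the ordered partitions
$$\{1,\ldots,r\}=B\cup B_1\cup\cdots\cup B_e,\qquad|B|=e,\quad|B_i|=i,$$
which exist because $r=e+\binom{e+1}{2}$. Identify sets with their indicator vectors. The term of a partition is $\pm v_B\otimes w'$, where $w'$ is the wedge product of all monomials other than $1,y^{B_1},\ldots,y^{B_e}$. Up to sign, these terms are distinct basis vectors of $V\otimes\Lambda^kR$. Hence $0\neq\eta\in V\otimes\Lambda^kR$, and $\chh_{k-1}(A,k;\FF)\neq0$ by Claim \ref{c:cycles}.
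\enp

\section{Concluding Remarks}
\label{s:rem}

We end with a comment on the coefficient field and two problems.

\begin{itemize}
\item
The question in \cite{M} also mentions fields that are not algebraically closed. Betti numbers depend only on the characteristic, while uncertainty numbers do not. For $A\subset\Int_p$ with $3\leq m<p$, the irreducibility of the cyclotomic polynomial gives $u_\Rat(A)=p-1$, whereas $u_\Com(A)=p-m+1$ by \cite{T}. So $u_\FF(A)$ cannot be recovered, for all $\FF$, from the $\FF$-Betti numbers of complexes that depend only on $K$ and $A$. Over an arbitrary field, the formulas of Theorem \ref{t:all} compute $u_{\overline\FF}(A)$.

\item
Formula (\ref{e:unc}) holds in characteristic $p$ for abelian groups of $p$-rank at most one, and Theorem \ref{t:false} gives counterexamples of $p$-rank five. We have not determined the exact class of groups for which it holds, and in particular leave open the case $K=\Int_p\times\Int_p$. There is a parallel question in algebraic geometry. Theorem \ref{t:sylow} is analogous to the theorem of Ein and Lazarsfeld \cite{EL} on weight one syzygies of curves, which Agostini \cite{Ag} extended to surfaces for syzygies of small order.

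\item
Theorem \ref{t:int} reduces the mod $p$ Betti numbers for $K=\Int_{p^r}$ to the rank of $C_A$. Theorem \ref{t:mod} and (\ref{e:euler}) give $\dim\chh_*(A,k;\FF_p)$ explicitly unless $\alpha(A)<k\leq\beta(A)$. It would be interesting to find a combinatorial formula in this remaining range.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ag}
D. Agostini, Asymptotic syzygies and higher order embeddings, arXiv:1706.03508.

\bibitem{ACM}
B. Alexeev, J. Cahill and D. G. Mixon, Full spark frames, {\it J. Fourier Anal. Appl.} {\bf 18}(2012) 1167--1194.

\bibitem{AFPRW}
M. Aprodu, G. Farkas, S. Papadima, C. Raicu and J. Weyman, Koszul modules and Green's conjecture, {\it Invent. Math.} {\bf 218}(2019) 657--720.

\bibitem{BM}
O. Beit-Aharon and R. Meshulam, Spectral expansion of random sum complexes, arXiv:1801.06466.

\bibitem{BT}
A. Bj\"orner and M. Tancer, Combinatorial Alexander duality -- a short and elementary proof, {\it Discrete Comput. Geom.} {\bf 42}(2009) 586--593.

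\bibitem{CM}
L. Cerlienco and M. Mureddu, From algebraic sets to monomial linear bases by means of combinatorial algorithms, {\it Discrete Math.} {\bf 139}(1995) 73--87.

\bibitem{EL}
L. Ein and R. Lazarsfeld, The gonality conjecture on syzygies of algebraic curves of large degree, {\it Publ. Math. IH\'ES} {\bf 122}(2015) 301--313.

\bibitem{Fr}
P. E. Frenkel, Simple proof of Chebotarev's theorem on roots of unity, arXiv:math/0312398.

\bibitem{G}
M. Green, The Eisenbud--Koh--Stillman conjecture on linear syzygies, {\it Invent. Math.} {\bf 136}(1999) 411--418.

\bibitem{H}
R. Hartshorne, {\it Algebraic Geometry}, Springer, 1977.

\bibitem{LT}
D. Laksov and A. Thorup, A determinantal formula for the exterior powers of the polynomial ring, {\it Indiana Univ. Math. J.} {\bf 56}(2007) 825--845.

\bibitem{LMR}
N. Linial, R. Meshulam and M. Rosenthal, Sum complexes -- a new family of hypertrees, {\it Discrete Comput. Geom.} {\bf 44}(2010) 622--636.

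\bibitem{Mann}
H. B. Mann, On linear relations between roots of unity, {\it Mathematika} {\bf 12}(1965) 107--117.

\bibitem{M}
R. Meshulam, Sum complexes and uncertainty numbers, arXiv:1212.3421. Published as: Uncertainty principles and sum complexes, {\it J. Algebraic Combin.} {\bf 40}(2014) 887--902.

\bibitem{OSW}
B. Osgood, A. Siripuram and W. Wu, Discrete sampling and interpolation: universal sampling sets for discrete bandlimited spaces, arXiv:1204.0992.

\bibitem{T}
T. Tao, An uncertainty principle for cyclic groups of prime order, {\it Math. Res. Lett.} {\bf 12}(2005) 121--127.

\end{thebibliography}

\end{document}
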